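\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\comp}{comp}

\newcommand\R{{\mathbb{R}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\gt{{\mathfrak{t}}}
\newcommand\cW{{\mathcal{W}}}
\newcommand\rH{{\mathrm{H}}}

\begin{document}

\title[Schr\"odinger operators with $\delta'$-interactions]
{Semibounded Schr\"odinger operators with $\delta'$-interactions:
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operator, $\delta'$-interaction, Molchanov's criterion,
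essential spectrum}
\subjclass[2020]{34L40; 34L05; 47E05; 81Q10}

\begin{abstract}
We give short proofs of three theorems of Kostenko and Malamud on
Schr\"odinger operators with $\delta'$-interactions on a discrete subset of the
half-line: self-adjointness of semibounded operators, the Molchanov-type
discreteness theorem, and stability of the essential spectrum. The last two are
derived from a single bound for the maximum of a function between neighbouring
interaction points. Neither the theory of closed forms nor the classical
theorems of Molchanov and Birman are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $q\in L^1_{\loc}[0,\infty)$ be real, let
$\beta=\{\beta_k\}_{k=1}^\infty\subset\R$, and let $X=\{x_k\}_{k=1}^\infty$,
where $0=x_0<x_1<x_2<\dots$ and $x_k\to\infty$. This paper concerns the operator
in $L^2(\R_+)$ which gives a meaning to
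\[
-\frac{d^2}{dx^2}+q(x)+\sum_{k=1}^\infty\beta_k(\,\cdot\,,\delta'_k)\delta'_k,
\qquad \delta_k'=\delta'(x-x_k).
\]
Its definition goes back to Gesztesy and Holden \cite{GH}; see \cite{AGHH} and
\cite{KMrev} for the background. Put $\tau_qf=-f''+qf$ and impose the interface
conditions
\begin{equation}\label{eq:interface}
f'(x_k+)=f'(x_k-),\qquad f(x_k+)-f(x_k-)=\beta_kf'(x_k),\qquad k\in\N.
\end{equation}
The expression $\tau_q$ defines a symmetric operator $\rH^0$ on the domain
\[
\dom(\rH^0)=\{f\in W^{2,1}_{\comp}(\R_+\setminus X):\ f'(0)=0,\
\eqref{eq:interface}\text{ holds},\ \tau_qf\in L^2(\R_+)\},
\]
and the Hamiltonian $\rH=\rH_{X,\beta,q}$ is the closure of $\rH^0$. We write
\[
\Delta_k=[x_{k-1},x_k],\qquad d_k=x_k-x_{k-1},\qquad d^*=\sup_kd_k.
\]
The orthogonal sum of the Neumann realizations of $\tau_q$ on the intervals
$\Delta_k$ is denoted by $\rH^N_{X,q}$, and by $\rH^N_X$ if $q=0$.

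Kostenko and Malamud \cite{KM} proved the following three theorems. Our purpose
is to prove them more simply, under the same hypotheses. The first is of
Glazman--Povzner--Wienholtz type.

\begin{theorem}\label{th:sa}
The operator $\rH_{X,\beta,q}$ is self-adjoint whenever it is bounded from
below.
\end{theorem}

The other two involve the numbers $\beta_k^{-1}$, so in them $\beta_k\ne0$, as
in \cite{KM}. With $a_\pm=\max\{\pm a,0\}$, set
\begin{equation}\label{eq:C}
C_0=\sup_{k}\frac1{d_k}\int_{\Delta_k}q_-\,dx,\qquad
C_1=\sup_{k}\frac{(\beta_k^{-1})_-}{\min\{d_k,d_{k+1}\}}.
\end{equation}
Our chief concern is the counterpart of Molchanov's criterion \cite{Mol}.

\begin{theorem}\label{th:discr}
Suppose that $d^*$, $C_0$ and $C_1$ are finite. Then $\rH_{X,\beta,q}$ is
self-adjoint and bounded from below, and the following statements hold.
\begin{itemize}
\item[(i)] Discreteness of $\sigma(\rH_{X,\beta,q})$ implies
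\begin{equation}\label{eq:mol}
\lim_{x\to\infty}\int_x^{x+\varepsilon}q(t)\,dt=+\infty
\quad\text{for each }\varepsilon>0
\end{equation}
and
\begin{equation}\label{eq:nec}
\lim_{k\to\infty}\frac1{d_k}\Big(\int_{\Delta_k}q\,dx
+\frac1{\beta_{k-1}}+\frac1{\beta_k}\Big)=+\infty.
\end{equation}
\item[(ii)] Condition \eqref{eq:mol} together with
\begin{equation}\label{eq:suf}
\lim_{k\to\infty}\frac1{d_k}\int_{\Delta_k}q\,dx=+\infty
\end{equation}
implies discreteness of $\sigma(\rH_{X,\beta,q})$.
\end{itemize}
\end{theorem}

The third theorem corresponds to Birman's stability theorem \cite{Bir}.

\begin{theorem}\label{th:ess}
Suppose that $d^*$ and $C_0$ are finite and that
\begin{equation}\label{eq:small}
\lim_{k\to\infty}\frac{|\beta_k|^{-1}}{\min\{d_k,d_{k+1}\}}=0.
\end{equation}
Then $\sigma_{\ess}(\rH_{X,\beta,q})=\sigma_{\ess}(\rH^N_{X,q})$. If moreover
$d_k^{-1}\int_{\Delta_k}|q|\,dx\to0$, then
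$\sigma_{\ess}(\rH_{X,\beta,q})=\sigma_{\ess}(\rH^N_X)$.
\end{theorem}

In \cite{KM}, Theorems \ref{th:discr} and \ref{th:ess} rest on a description of
the closed form of $\rH$, obtained with the KLMN theorem. The necessity of
\eqref{eq:mol} is then deduced from the classical theorem of Molchanov by
comparing energy spaces. Sufficiency is deduced, through Rellich's criterion,
from a separate discreteness theorem for $\rH^N_{X,q}$. In the proof of the
latter the long intervals $\Delta_k$ are cut into small pieces and the short
ones receive an estimate of their own. Theorem \ref{th:ess} requires two further
embedding lemmas and Birman's theorem on compact perturbations of forms. The
extension to Cantor-type sets in \cite{EKMT} also approaches discreteness
through closed forms and the Neumann operator.

We replace these steps by the study of one quantity,
\[
s_k[f]=d_k\max_{\Delta_k}|f|^2 .
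\]
It controls the $L^2$ norm of $f$, the contribution of $q_-$, and the jumps of
$f$. Let $\gamma_k$ be the best constant in the estimate of $s_k[f]$ by the
positive part of the energy of $f$ on $\Delta_k$. To bound $\gamma_k$ it is
enough to look at \emph{one} subinterval, containing a maximum point of $|f|$
(Lemma \ref{lem:max}), so nothing has to be subdivided. One choice of its length
gives semiboundedness. Another gives $\gamma_k\to0$ under \eqref{eq:mol} and
\eqref{eq:suf}. Next, an operator dominated by $\sum c_ks_k$ is compact as soon
as $c_k\gamma_k\to0$ (Lemma \ref{lem:comp}). Theorem \ref{th:discr}(ii) is the
case $c_k=1$, $\gamma_k\to0$, and Theorem \ref{th:ess} is the case $c_k\to0$,
$\gamma_k\le1$. The form is evaluated only on compactly supported functions,
and we never need its closure.

Several ingredients are borrowed. The identity \eqref{eq:wien} is the one behind
Wienholtz's method \cite{Wie}, and cut-off functions which are flat on $X$ come
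from \cite{KM} and \cite{EKMT}. For Theorem \ref{th:sa} our saving is therefore
more modest: we need no description of $\rH^*$ and no specially constructed
sequence of cut-offs. The test functions in Section \ref{ss:nec} are the usual
ones, namely translated bumps (see \cite{Mol}, \cite{Bri}) and the indicator
functions of \cite{KM}. The negative terms of the form are bounded by maxima as
in \cite[Section 2.3]{KM}. Lemma \ref{lem:max} is a Sobolev inequality of a
familiar kind; the same balance between the length of an interval and the
integral of the potential defines Otelbaev's function (see \cite{FN}).

Besides basic Hilbert space theory and Sturm--Liouville theory on a compact
interval, we use the Arzel\`a--Ascoli theorem and Weyl's theorem
\cite[Theorem XIII.14]{RS}: two self-adjoint operators have the same essential
spectrum if the difference of their resolvents at a common regular point is
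compact.

\medskip
\textbf{Notation:}
The norm and the inner product of $L^2(\R_+)$ are $\|\cdot\|$ and
$(\cdot,\cdot)$. Integrals without limits are over $\R_+=[0,\infty)$. The space
$W^{n,p}_{\comp}(\R_+\setminus X)$ consists of the functions which vanish for
large $x$ and belong to $W^{n,p}(x_{k-1},x_k)$ for every $k$. At the ends of
$\Delta_k$ such a function is given its limits from inside $\Delta_k$. We
abbreviate
\[
\cW=W^{1,2}_{\comp}(\R_+\setminus X),\qquad [f]_k=f(x_k+)-f(x_k-).
\]

\section{Semiboundedness and self-adjointness}\label{sec:sb}

\subsection{The Hamiltonian}\label{ss:sa}
Conditions \eqref{eq:interface} multiply the vector $(f,f')^\top$ by the matrix
$\left(\begin{smallmatrix}1&\beta_k\\0&1\end{smallmatrix}\right)$, whose
determinant is $1$. Hence the Cauchy problem for $\tau_qf=g$ subject to
\eqref{eq:interface} is uniquely solvable in both directions, and Wronskians
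have no jumps on $X$.

\begin{proof}[Proof of Theorem \ref{th:sa}]
Add a constant to $q$ so that $\rH\ge I$. Then $\ran(\rH)$ is closed. A
surjective symmetric operator is self-adjoint, so it is enough to show that
$\ran(\rH^0)$ is dense. Let $u$ be the real solution of $\tau_qu=0$,
\eqref{eq:interface}, with $u(0)=1$ and $u'(0)=0$.

Take any $\psi\in C_0^\infty((x_1,\infty)\setminus X)$ with $0\le\psi\le1$, and
put $\varphi(x)=\int_x^\infty\psi\,dt$. This function is constant near $0$ and
near each $x_k$, and vanishes for large $x$. Also
$\tau_q(\varphi u)=-2\varphi'u'-\varphi''u$ is bounded. Thus
$\varphi u\in\dom(\rH^0)$ and
\begin{equation}\label{eq:wien}
\varphi u\,\tau_q(\varphi u)=\psi^2u^2+(\varphi\psi u^2)'.
\end{equation}
The last term has integral zero, whence
\[
\Big(\int\psi\,dx\Big)^2\int_0^{x_1}u^2dx\le\|\varphi u\|^2
\le(\rH^0(\varphi u),\varphi u)=\int\psi^2u^2dx\le\int u^2dx .
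\]
The open set $(x_1,\infty)\setminus X$ has infinite measure, so $\int\psi\,dx$
can be arbitrarily large. Therefore $u\notin L^2(\R_+)$.

It follows that the functional $g\mapsto\int gu\,dx$, defined on compactly
supported $g\in L^2(\R_+)$, is unbounded. Its kernel is therefore dense in
$L^2(\R_+)$. For $g$ in this kernel, let $f$ be the solution of $\tau_qf=g$,
\eqref{eq:interface}, which vanishes for large $x$. Integrating
$(fu'-f'u)'=gu$ gives $f'(0)=\int gu\,dx=0$. So $f\in\dom(\rH^0)$ and
$g\in\ran(\rH^0)$.
\end{proof}

\subsection{The form and the basic estimate}\label{ss:form}
From now on $\beta_k\neq0$ for all $k$, and $d^*$, $C_0$, $C_1$ are finite. Put
$K=1+C_0+4C_1$ and fix $\lambda>0$ with
\begin{equation}\label{eq:lambda}
\sqrt\lambda\ge 2K\big(1+(d^*)^2\big).
\end{equation}
For $f,g\in\cW$ let
\[
\gt[f,g]=\int\big(f'\overline{g'}+(q+\lambda)f\overline g\big)dx
+\sum_k\beta_k^{-1}[f]_k\overline{[g]_k},\qquad \gt[f]=\gt[f,f].
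\]
If $f\in\dom(\rH^0)$, then $f'(0)=0$ and $f'(x_k\pm)=\beta_k^{-1}[f]_k$.
Integration by parts on each $\Delta_k$ therefore yields
\begin{equation}\label{eq:green}
((\rH+\lambda)f,g)=\gt[f,g],\qquad f\in\dom(\rH^0),\quad g\in\cW.
\end{equation}
We shall compare the local quantities
\[
s_k[f]=d_k\max_{\Delta_k}|f|^2,\qquad
e_k[f]=\int_{\Delta_k}\big(|f'|^2+(q_++\lambda)|f|^2\big)dx.
\]
Let $\gamma_k$ be the least constant such that $s_k[f]\le\gamma_ke_k[f]$ for all
$f\in W^{1,2}(\Delta_k)$.

\begin{lemma}\label{lem:max}
For $0<\ell\le d_k$, let $m_k(\ell)$ be the minimum of
$\int_J(q_++\lambda)\,dx$ over the intervals $J\subset\Delta_k$ of length
$\ell$. Then
\begin{equation}\label{eq:max}
\gamma_k\le d_k\ell+\frac{d_k}{m_k(\ell)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a closed interval $J\subset\Delta_k$ of length $\ell$ containing a
maximum point of $|f|$. Then
\begin{align*}
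\max_{\Delta_k}|f|&\le\int_J|f'|\,dx+\min_J|f|\\
&\le\Big(\ell\int_J|f'|^2dx\Big)^{1/2}
+\Big(\frac1{m_k(\ell)}\int_J(q_++\lambda)|f|^2dx\Big)^{1/2}.
\end{align*}
By the Cauchy--Schwarz inequality, the square of the last sum is at most
$(\ell+1/m_k(\ell))\,e_k[f]$.
\end{proof}

\begin{proposition}\label{prop:est}
We have $\gamma_k\le1/2$ for all $k$, and
\begin{gather}
\|f\|^2\le\sum_ks_k[f]\le\frac12\sum_ke_k[f]\le\gt[f],\qquad f\in\cW,
\label{eq:chain}\\
\gt[f]\le\|(\rH+\lambda)f\|^2,\qquad f\in\dom(\rH^0).\label{eq:graph}
\end{gather}
\end{proposition}

\begin{proof}
Take $\ell=d_k/\sqrt\lambda$ in \eqref{eq:max}. Since
$m_k(\ell)\ge\lambda\ell$, we get
\[
\gamma_k\le\frac{d_k^2+1}{\sqrt\lambda}\le\frac1{2K}\le\frac12.
\]
This gives the second inequality in \eqref{eq:chain}; the first is obvious.
Next, $|a-b|^2\le2|a|^2+2|b|^2$ shows that
\begin{equation}\label{eq:jump}
\min\{d_k,d_{k+1}\}\,|[f]_k|^2\le2\big(s_k[f]+s_{k+1}[f]\big).
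\end{equation}
Together with $\int_{\Delta_k}q_-|f|^2dx\le C_0s_k[f]$, this implies
\[
\gt[f]\ge\sum_ke_k[f]-(C_0+4C_1)\sum_ks_k[f]\ge\frac12\sum_ke_k[f].
\]
Finally, for $f\in\dom(\rH^0)$, \eqref{eq:green} and \eqref{eq:chain} give
$\gt[f]\le\|(\rH+\lambda)f\|\,\gt[f]^{1/2}$, which is \eqref{eq:graph}.
\end{proof}

By \eqref{eq:green} and \eqref{eq:chain}, $\rH+\lambda\ge I$. So $\rH$ is
self-adjoint by Theorem \ref{th:sa}, and the first assertion of Theorem
\ref{th:discr} is proved. We write $R=(\rH+\lambda)^{-1}$ and recall that
$\sigma(\rH)$ is discrete exactly when $R$ is compact. Since $\rH$ is the
closure of $\rH^0$, the subspace $\ran(\rH^0+\lambda)$ is dense in $L^2(\R_+)$.

\subsection{A sufficient condition for compactness}\label{ss:comp}
The next lemma will be applied both to $R$ and to a difference of resolvents.

\begin{lemma}\label{lem:comp}
Let $T$ be a bounded operator in $L^2(\R_+)$ and let $c_k\ge0$ be such that
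\[
\|T(\rH+\lambda)f\|^2\le\sum_kc_ks_k[f],\qquad f\in\dom(\rH^0).
\]
If $c_k\gamma_k\to0$, then $T$ is compact.
\end{lemma}

\begin{proof}
By density, it suffices to find a Cauchy subsequence of $\{TF_n\}$ when
$F_n=(\rH+\lambda)f_n$ with $f_n\in\dom(\rH^0)$ and $\|F_n\|\le1$. Proposition
\ref{prop:est} gives $s_k[f_n]\le1$ and $\sum_ke_k[f_n]\le2$. Thus on each
$\Delta_k$ the $f_n$ are uniformly bounded and satisfy
$|f_n(x)-f_n(y)|^2\le2|x-y|$. By the Arzel\`a--Ascoli theorem and a diagonal
argument, we may assume that they converge uniformly on every $\Delta_k$. As
$\sum_ke_k[f_n-f_m]\le8$, we have for every $N$
\[
\|TF_n-TF_m\|^2\le\sum_{k\le N}c_ks_k[f_n-f_m]+8\sup_{k>N}c_k\gamma_k .
\]
Let $n,m\to\infty$ and then $N\to\infty$.
\end{proof}

\section{Operators with discrete spectrum}\label{sec:discr}

\subsection{Necessary conditions}\label{ss:nec}
Both conditions say that a normalized function situated far from the origin has
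large energy.

\begin{proof}[Proof of Theorem \ref{th:discr}(i)]
Let $h\in\cW$ with $\|h\|=1$, and let $F=(\rH+\lambda)f$ with
$f\in\dom(\rH^0)$. The form $\gt$ is nonnegative on $\cW$, so \eqref{eq:green}
and the Cauchy--Schwarz inequality give
\[
|(F,h)|^2=|\gt[f,h]|^2\le\gt[f]\,\gt[h]=(F,RF)\,\gt[h].
\]
Such $F$ are dense, and letting $F\to h$ we obtain $1\le\|Rh\|\,\gt[h]$. If
$\inf\supp h\to\infty$, then $h\to0$ weakly, and $\|Rh\|\to0$ because $R$ is
compact. Hence
\begin{equation}\label{eq:escape}
\gt[h]\to+\infty\quad\text{as}\quad\inf\supp h\to\infty
\qquad(h\in\cW,\ \|h\|=1).
\end{equation}

For $h=d_k^{-1/2}\chi_{\Delta_k}$, $k\ge2$, the number $\gt[h]-\lambda$ is the
expression under the limit in \eqref{eq:nec}. This proves \eqref{eq:nec}.

Now fix $\eta\in C_0^\infty(0,\varepsilon)$ with $\|\eta\|=1$ and take
$h=\eta(\cdot-x)$. This function has no jumps, so
\[
\gt[h]\le\|\eta'\|^2+\lambda+\max|\eta|^2\int_x^{x+\varepsilon}q_+\,dt .
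\]
By \eqref{eq:escape}, the last integral tends to $+\infty$ with $x$. The
intervals $\Delta_k$ which meet $(x,x+\varepsilon)$ have total length at most
$\varepsilon+2d^*$, so $\int_x^{x+\varepsilon}q_-\,dt\le C_0(\varepsilon+2d^*)$.
This proves \eqref{eq:mol}.
\end{proof}

\subsection{Sufficient conditions}\label{ss:suf}
We return to Lemma \ref{lem:max} with a different $\ell$.

\begin{proof}[Proof of Theorem \ref{th:discr}(ii)]
Fix $\varepsilon>0$ and put $\ell_k=\min\{\varepsilon,d_k\}$. A subinterval of
$\Delta_k$ of length $\ell_k$ either is $\Delta_k$ or has length $\varepsilon$.
Hence, by \eqref{eq:suf} and \eqref{eq:mol},
\[
\frac{m_k(\ell_k)}{d_k}\ge\min\Big\{\frac1{d_k}\int_{\Delta_k}q\,dt,\
\frac1{d^*}\inf_{x\ge x_{k-1}}\int_x^{x+\varepsilon}q\,dt\Big\}\to+\infty .
\]
Now \eqref{eq:max} gives $\limsup_k\gamma_k\le d^*\varepsilon$. As $\varepsilon$
is arbitrary, $\gamma_k\to0$. Since $\|f\|^2\le\sum_ks_k[f]$, Lemma
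\ref{lem:comp} applies with $T=R$ and $c_k=1$. Thus $R$ is compact.
\end{proof}

\section{Essential spectrum}\label{sec:ess}

\subsection{The Neumann operator}\label{ss:neumann}
Condition \eqref{eq:small} implies $C_1<\infty$, so Section \ref{sec:sb} is
available under the hypotheses of Theorem \ref{th:ess}. Let $p=q$ or $p=0$, and
put $\widetilde\rH=\rH^N_{X,p}$. This operator is self-adjoint, being an
orthogonal sum of self-adjoint operators, and the compactly supported functions
in its domain form a core $\mathcal D\subset\cW$.

Let $\widetilde\gt$ be the form obtained from $\gt$ by replacing $q$ with $p$
and every $\beta_k^{-1}$ with $0$. Since $f'(0)=f'(x_k\pm)=0$ for
$f\in\mathcal D$, formula \eqref{eq:green} holds for $\widetilde\rH$,
$\widetilde\gt$ and $\mathcal D$. The replacement does not increase the
constants \eqref{eq:C}, so the proof of Proposition \ref{prop:est} applies with
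the same $\lambda$. Consequently $\widetilde R=(\widetilde\rH+\lambda)^{-1}$ is
bounded, $(\widetilde\rH+\lambda)\mathcal D$ is dense, and
\begin{equation}\label{eq:neumann}
\sum_ks_k[g]\le\|(\widetilde\rH+\lambda)g\|^2,\qquad g\in\mathcal D.
\end{equation}

\subsection{Proof of Theorem \ref{th:ess}}\label{ss:ess}
The two assertions are proved together.

\begin{proof}
Take $p=q$ for the first assertion and $p=0$ for the second. In both cases
\[
a_k:=\frac{2|\beta_k|^{-1}}{\min\{d_k,d_{k+1}\}}
+\frac1{d_k}\int_{\Delta_k}|q-p|\,dx\to0 .
\]
Let $T=\widetilde R-R$. For $f\in\dom(\rH^0)$ and $g\in\mathcal D$, put
$F=(\rH+\lambda)f$ and $G=(\widetilde\rH+\lambda)g$. Then
\begin{align*}
(TF,G)&=(F,g)-(f,G)=\gt[f,g]-\widetilde\gt[f,g]\\
&=\sum_k\Big(\beta_k^{-1}[f]_k\overline{[g]_k}
+\int_{\Delta_k}(q-p)f\overline g\,dx\Big).
\end{align*}
By \eqref{eq:jump} and the definition of $s_k$, the modulus of the $k$th term is
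at most
\[
a_k\big(s_k[f]+s_{k+1}[f]\big)^{1/2}\big(s_k[g]+s_{k+1}[g]\big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:neumann} now give, with $a_0=0$,
\[
|(TF,G)|^2\le\|G\|^2\sum_kc_ks_k[f],\qquad c_k=2(a_{k-1}^2+a_k^2).
\]
The functions $G$ are dense, so $\|TF\|^2\le\sum_kc_ks_k[f]$. Here $c_k\to0$ and
$\gamma_k\le1/2$, so $T$ is compact by Lemma \ref{lem:comp}. By Weyl's theorem,
$\sigma_{\ess}(\rH)=\sigma_{\ess}(\widetilde\rH)$.
\end{proof}

\begin{remark}
With the replacement described in Section \ref{ss:neumann}, Lemma
\ref{lem:comp} and Section \ref{sec:discr} apply to $\rH^N_{X,q}$ whenever $d^*$
and $C_0$ are finite, and \eqref{eq:nec} becomes \eqref{eq:suf}. Thus
$\sigma(\rH^N_{X,q})$ is discrete if and only if \eqref{eq:mol} and
\eqref{eq:suf} hold. This is the auxiliary criterion of
\cite[Section 3.2]{KM}.
\end{remark}

\end{document}
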